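\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\la}{\langle\lambda\rangle}

\title{On the convergence of the vertex expansions for the Stokes system in almost every three-dimensional cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Near the vertex of a three-dimensional cone, a Stokes flow with zero boundary values has an asymptotic series of singular terms.
We prove that, for almost every cone, this series represents the flow. For stationary flows, the series, grouped by degree,
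converges in the largest ball about the vertex in which the flow is defined. For nonstationary flows of Gevrey class 2 in time, it is
Borel summable to the solution. The main step is a polynomial bound for the resolvent of the Stokes operator pencil away from its
eigenvalues. Only the shape of the cone is perturbed; the equations are not changed.
\end{abstract}

\section*{Introduction}

Let $\Omega$ be a domain with smooth nonempty boundary on the unit sphere $S^2$, let $K$ be the cone of all points $x=r\omega$ with $r>0$,
$\omega\in\Omega$, and let $K_1=\{x\in K:\, r<1\}$. We study stationary and nonstationary solutions of the problem
\begin{equation}\label{stokes}
\partial_t u-\Delta u+\nabla p=0,\quad \nabla\cdot u=0\ \mbox{ in }K_1,\qquad u=0\ \mbox{ for }x\in\partial K,\ r<1 .
\end{equation}
Kozlov and Rossmann \cite{KR16,KR18} showed that solutions of the nonstationary Stokes system in $K$ consist of a remainder and
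finitely many terms which behave like $r^{\lambda_j+2\mu}$ times a polynomial in $\log r$. Here $\mu=0,1,\ldots$, and the
$\lambda_j$ are the eigenvalues of the operator pencil $\cL(\lambda)$ of the stationary system. For the stationary case see
\cite{Dauge,KMR,MP}. In all these results the number of terms is fixed and $r$ tends to zero. We ask the question which Taylor's theorem
answers at an interior point: if $r$ is fixed and all terms are taken, does one get the solution back?

For the Laplace equation the answer is yes, because the angular parts of the terms form an orthogonal basis (see e.~g. \cite{CDDM}).
For the Stokes system the pencil is not selfadjoint. Convergence theorems are classical for plane problems, where the exponents are
the roots of an explicit equation (the Papkovich--Fadle series, see \cite{Gregory,Joseph}). Series of this kind have also been used
for circular cones \cite{LJ}. For general cross-sections, the theory of nonselfadjoint operators leads to completeness theorems and to summation
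methods of Abel type (see \cite{AN,Lidskii,Orazov}), but not to convergence. The reason is that, on a two-dimensional cross-section, it
bounds $\cL(\lambda)^{-1}$ only by $\exp(|\lambda|^{2+\varepsilon})$, and no factor $r^\lambda$ compensates for this growth.
We know of no earlier convergence theorem for the Stokes system in a three-dimensional cone without symmetry.

In Section 1 we take an arbitrary smooth cone and add to the boundary of its cross-section arbitrarily small independent random
bumps on all dyadic scales. The words ``almost every cone'' refer to this measure. We consider two choices of the amplitudes. In case (A)
the cones have any prescribed finite smoothness, and in case (B) they are of the class $C^\infty$.
Sections 2 and 3 contain the proof of the basic estimate: for almost every cone,
\[
\|\cL(\lambda)^{-1}\|\le c\,(1+|\lambda|)^M
\]
at all points $\lambda$ whose distance from the spectrum is at least $(1+|\lambda|)^{-8}$ (Theorem \ref{t1}). In case (B) the
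right-hand side is $c\exp(M\log^2(2+|\lambda|))$.

In Section 4 we deduce the analogue of Taylor's theorem. Let $(u_k,p_k)$ be the sum of the terms in the expansion whose exponents have
real part between $\tau+k-1$ and $\tau+k$. For almost every cone and almost every $\tau\in(0,1)$, every stationary solution of
(\ref{stokes}) with finite energy satisfies
\begin{equation}\label{series}
(u,p)=\sum_{k=0}^\infty (u_k,p_k)\quad\mbox{in the whole of }K_1 .
\end{equation}
The remainder after the $k$th term is $O((r/\rho)^{k})$ for $r\le\rho$ and every $\rho<1$ (Theorem \ref{t2}).
Section 5 is devoted to the time-dependent problem. There (\ref{series}) remains true for solutions which are polynomials in $t$.
In case (A) we prove for all solutions of Gevrey class 2 in $t$ that the remainder is at most $c^{k+1}(k!)^{M'}r^k$, and that the Borel sum
of the series equals the solution near the vertex (Theorem \ref{t3}). This applies to every unforced flow with square integrable
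initial velocity.

Two limitations should be stated. The cones covered by these theorems are dense among all smooth cones, but the method does not decide
whether a given cone is one of them. Furthermore, we do not claim that the time-dependent series converges in general.

The proof of the resolvent estimate compares two bounds for a scalar function $\cG$ of the cone, which is linear in the solution
$U$ of the equation for the pencil. By the lemma on the logarithmic derivative, the shape derivatives of $\cG$ are, for most cones, not much
larger than $\|U\|$. By Hadamard's formula, they are quadratic in $U$. Hence $U$ cannot be large, unless the quadratic expressions
degenerate. The first variation can degenerate, because it is a complex quadratic form in the two components of the wall shear stress.
We show that the first and second variations cannot degenerate together (Lemma \ref{main}).

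Several ideas come from earlier work. The regularizing effect of small random perturbations on nonselfadjoint operators and matrices is
known from \cite{BKMS,HS}. Sj\"ostrand \cite{Sj} used a complex symmetry of the operator to treat multiplicative perturbations.
The symmetry of the Stokes pencil which we need goes back to Kozlov, Maz'ya and Schwab \cite{KMS}. Rapidly varying boundary
perturbations, combined with a finite rank argument, are Henry's tool for qualitative genericity theorems \cite{Henry}. Chitour, Kateb and
Long \cite{CKL} used the differentiated wall shear stress for the same purpose for the selfadjoint Stokes operator. Finally, the second variation
helps because a grooved wall resists parallel flow and cross-flow differently, as is known from the theory of riblets \cite{LMP}.

\section{The operator pencil in a family of cones}

\subsection{Notation and known facts}

Vector functions are written in Cartesian components, and the products $a\cdot b$ are bilinear. We write $W^l$ for the $L_2$ Sobolev spaces,
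$\nabla_\omega$ for the gradient on $S^2$, $\delta$ for the Beltrami operator, and $n$ for the exterior unit normal to $\partial\Omega$ in $S^2$.
Let $\la=1+|\lambda|$ and $D_\lambda=\nabla_\omega+\lambda\omega$. If the Stokes operator is applied to $(r^\lambda U(\omega),r^{\lambda-1}P(\omega))$,
one obtains the pencil
\[
\cL(\lambda)\,\bU=\big(-\delta U-\lambda(\lambda+1)U+D_{\lambda-1}P,\ -D_\lambda\cdot U\big),\qquad \bU=(U,P).
\]
It acts from $X^l$ into $Y^l$, where
\[
X^l=\{(U,P)\in W^{l+1}(\Omega)\times W^l(\Omega):\ U=0\mbox{ on }\partial\Omega\},\qquad Y^l=W^{l-1}(\Omega)\times W^l(\Omega).
\]
By $\|\bU\|$ we mean the norm in $W^1(\Omega)\times L_2(\Omega)$, and by $\|\cL(\lambda)^{-1}\|$ the norm from $Y^0$ into $X^0$. For $\bW=(W,Q)$ let
\[
B_\lambda(\bU;\bW)=\int_\Omega\big(\nabla_\omega U:\nabla_\omega W-\lambda(\lambda+1)\,U\cdot W-P\,D_{-1-\lambda}\cdot W-Q\,D_\lambda\cdot U\big)\,d\omega .
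\]
Then $B_\lambda(\bU;\bW)=B_{-1-\lambda}(\bW;\bU)$. For $\bU\in W^2\times W^1$ and $\bW\in W^1\times L_2$ we have Green's formula
\begin{equation}\label{green}
B_\lambda(\bU;\bW)=\int_\Omega\cL(\lambda)\bU\cdot\bW\,d\omega+\int_{\partial\Omega}(\partial_nU-Pn)\cdot W\,dl .
\end{equation}

We use the following standard facts (see \cite{MP} and \cite[Chapter 5]{KMR}). The spectrum of $\cL$ consists of isolated eigenvalues of finite
algebraic multiplicity, and none of them lies in the strip $-1\le\re\lambda\le0$. Outside the spectrum, $\cL(\lambda):X^l\to Y^l$ is an isomorphism for
$l=0,1$, and for all $l\ge0$ if $\partial\Omega\in C^\infty$. Moreover, the pencil is elliptic with parameter in a double angle about the imaginary axis.
Hence there is a constant $C_0\ge1$ with the following property. Let
\[
\Sigma=\{\lambda:\ |\im\lambda|<C_0\,(\re\lambda+1)\}.
\]
If $\re\lambda\ge-1$ and $\lambda\notin\Sigma$, then the equation $\cL(\lambda)\bU=(F,G)\in Y^1$ is uniquely solvable and
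\begin{equation}\label{sector}
\|\bU\|_{X^1}+\la^2\,\|U\|_{L_2(\Omega)}\le c\,\big(\|F\|_{L_2(\Omega)}+\la\,\|G\|_{W^1(\Omega)}\big).
\end{equation}

\subsection{The family of cones}

We fix a domain $\Omega_*\subset S^2$ with nonempty $C^\infty$ boundary and exterior normal $n_*$. Points of $\partial\Omega_*$ are denoted by $\theta$
and are locally identified with the arc length. Let $\eta$ be a smooth cut-off function which is supported in a tubular neighborhood of
$\partial\Omega_*$ and equals 1 near $\partial\Omega_*$. For $H\in C^6(\partial\Omega_*)$ we set
\[
\Pi_H(\omega)=\frac{\zeta}{(\zeta\cdot\zeta)^{1/2}},\qquad \zeta=\omega+\eta(\omega)\,H(\theta)\,n_*(\theta),
\]
where $\theta$ is the boundary point nearest to $\omega$. Throughout, $\|H\|_{C^6}<\varepsilon_0$, where $\varepsilon_0$ is a small number depending on $\Omega_*$.
If $H$ is real, then $\Pi_H$ is a diffeomorphism of $S^2$. The boundary of the domain $\Omega_H=\Pi_H(\Omega_*)$ consists of the points
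\[
\Theta(\theta,H(\theta)),\qquad\mbox{where}\quad\Theta(\theta,z)=(1+z^2)^{-1/2}\,(\theta+z\,n_*(\theta)).
\]

Let $\phi\in C_0^\infty(0,1)$ be a real function with integral 1, and let $m_0$ be such that every component of $\partial\Omega_*$ is longer than $2^{-m_0}$.
For $m\ge m_0$ we choose on each component a maximal family of consecutive disjoint arcs $(\theta_{m,i},\theta_{m,i}+2^{-m})$. We define
$\phi_{m,i}(\theta)=\phi(2^m(\theta-\theta_{m,i}))$ and
\begin{equation}\label{random}
H=\sum_{m\ge m_0}a_m\sum_i\xi_{m,i}\,\phi_{m,i}\,,
\end{equation}
where the $\xi_{m,i}$ are independent and uniformly distributed on $[-1,1]$. For the amplitudes we admit the two choices
\[
\mbox{(A)}\quad a_m=\varepsilon\,2^{-\sigma m}\ \mbox{ with a fixed }\sigma>6,\qquad\qquad\mbox{(B)}\quad a_m=\varepsilon\,2^{-m^2}.
\]
Here $\varepsilon>0$ is any number so small that $a_m\le 1$ and $20\sum_m a_m\|\phi_{m,1}\|_{C^6}<\varepsilon_0$.
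The boundary of $\Omega_H$ belongs to $C^l$ for all $l<\sigma$ in case (A) and to $C^\infty$ in case (B).
An assertion is said to hold {\em for almost every cone} if it holds with probability one for the cone over $\Omega_H$.

\subsection{Estimates which hold for all cones of the family}

By composition with $\Pi_H$ we identify functions on $\Omega_H$ with functions on $\Omega_*$. The pencil for $\Omega_H$ then becomes a pencil
$\cL_H(\lambda)$ on $\Omega_*$, whose coefficients are analytic functions of $\Pi_H$ and its derivatives up to order 2.
Thus $\cL_H(\lambda):X^l\to Y^l$, $0\le l\le3$, is also defined for complex $H$ and is holomorphic in $H$.
We take $\varepsilon_0$ so small that the operators $\cL_H(-\frac12)$ have uniformly bounded inverses for these $l$. With $z=\lambda+\frac12$, we have
\begin{equation}\label{diff}
\cL(\lambda)\bU-\cL(-\tfrac12)\bU=(-z^2U+zP\omega,\ -z\,\omega\cdot U).
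\end{equation}
Consequently,
\[
\cL_H(\lambda)=\cL_H(-\tfrac12)\,\big(I+T_H(\lambda)\big),\qquad \|T_H(\lambda)\|_{X^l\to X^{l+1}}\le c\,\la^2\quad\mbox{for } l=0,1,2,
\]
and therefore
\begin{equation}\label{boot}
\|\bU\|_{X^{l+1}}\le c\,\big(\|\cL_H(\lambda)\bU\|_{Y^{l+1}}+\la^2\,\|\bU\|_{X^l}\big)\quad\mbox{for } l=0,1,2.
\end{equation}
In this subsection and in Section 2, all constants are independent of $H$, $\lambda$ and the large number $N$ below. We often omit the index $H$.

The $j$th singular value of the embedding $X^1\subset X^0$ is $O(j^{-1/2})$. Hence the singular values of $T_H(\lambda)$ in $X^0$ do not exceed
$c\la^2j^{-1/2}$. This has two consequences. First, $T_H(\lambda)=T'+T''$, where ${\rm rank}\,T'\le c\la^4$ and $\|T''\|\le\frac12$. Therefore,
\begin{equation}\label{rank}
\|\bZ\|\le c\,\|\cL(\lambda)\bZ\|_{Y^0}\quad\mbox{for all }\bZ\in X^0\mbox{ with }T'\bZ=0 .
\end{equation}
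Second, $T_H(\lambda)$ belongs to the Schatten class of order 3, with norm at most $c\la^2$. The regularized determinant
$d(H,\lambda)=\det_3(I+T_H(\lambda))$ is holomorphic in $H$ and $\lambda$ and vanishes exactly at the eigenvalues. Obviously, $d(H,-\frac12)=1$.
By Carleman's inequalities (see \cite[Section XI.9]{DS}),
\begin{equation}\label{carl}
|d(H,\lambda)|+\|d(H,\lambda)\,\cL_H(\lambda)^{-1}\|\le\exp(c\,\la^6).
\end{equation}

Let $N$ be a large power of 2, and let
\[
{\cal A}_N=\{\lambda:\ N/4\le|\lambda|\le N\}.
\]
We fix an $L_2(S^2)$-orthonormal basis ${\cal F}_N$ of the space of ${\mathbb C}^3$-valued spherical polynomials of degree at most $N^5$,
which consists of homogeneous harmonic polynomials. It has $O(N^{10})$ elements. Each of them satisfies $\|F\|_{C^2(S^2)}\le cN^{20}$, and
$|F(\zeta)|\le\exp(cN^5)$ for $\zeta\in{\mathbb C}^3$, $|\zeta|\le2$.

\begin{Le}\label{reduce}
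Let $H$ be real, let $N$ be large, and let $\lambda\in{\cal A}_N$ be not an eigenvalue. Then
\[
\|\cL(\lambda)^{-1}\|\le c\,N^9\Big(1+\max_{F\in{\cal F}_N}\|\cL(\lambda)^{-1}(F,0)\|\Big).
\]
\end{Le}

P r o o f. Let ${\bf y}\in Y^0$ have norm 1. We put $\bU_0=\cL(-\frac12)^{-1}{\bf y}$, $\bU_1=-T(\lambda)\bU_0$ and
\[
\bU_2=\Big(-\frac{z}{\lambda+2}\,(\omega\cdot U_1)\,\omega,\ 0\Big).
\]
The $X^1$-norms of $\bU_1$ and $\bU_2$ are $O(N^2)$. Since $D_\lambda\cdot(f\omega)=(\lambda+2)f$, formula (\ref{diff}) gives
\[
\cL(\lambda)(\bU_0+\bU_1+\bU_2)={\bf y}+(F,0),\qquad \|F\|_{L_2(\Omega)}\le cN^4 .
\]
We extend $F$ by zero and expand it in spherical harmonics. The sum of the moduli of its coefficients with respect to ${\cal F}_N$ is $O(N^9)$,
and the rest of $F$ has $W^{-1}$-norm $O(N^{-1})$. This proves the inequality with the additional term $cN^{-1}\|\cL(\lambda)^{-1}\|$ on the right.
For large $N$, this term can be absorbed. \hfill $\Box$

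\section{Variation of the cone}

In this section $H$ is real, $\Omega=\Omega_H$, $N$ is large, and $\lambda\in{\cal A}_N$ is not an eigenvalue. Furthermore, $F$ is a vector polynomial and
\[
\bU=(U,P)=\cL(\lambda)^{-1}(F,0),\qquad e=\partial_nU|_{\partial\Omega}\,.
\]
The vector $e$ is the wall shear stress. Since $U=0$ on $\partial\Omega$ and $D_\lambda\cdot U=0$, we have $e\cdot n=0$.
From (\ref{boot}) and the embedding $W^4\subset C^2$ it follows that
\begin{equation}\label{C2}
\|U\|_{C^2(\overline\Omega)}\le c\,N^6\big(\|\bU\|+\|F\|_{C^2}\big).
\end{equation}

\subsection{Formulas for the first and second variations}

We introduce the symmetric matrix function
\[
J=I-(1+\gamma)\,\omega\otimes\omega,\qquad \gamma=\frac{\lambda+2}{\lambda-1}\,.
\]
It multiplies the radial component of a vector by $-\gamma$ and preserves the other components. Note that $\frac12\le|\gamma|\le2$.

\begin{Le}\label{sym}
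The pair $\bU^*=(U^*,P^*)=\big(JU,\,P-2(1+\gamma)\,\omega\cdot U\big)$ satisfies $\cL(-1-\lambda)\bU^*=(JF,0)$.
\end{Le}

P r o o f. Let $U=V+f\omega$ with $V\cdot\omega=0$, and let $\mu=\lambda(\lambda+1)$. We mark tangential parts by the index $T$.
The equation $\cL(\lambda)\bU=(F,0)$ means that
\begin{eqnarray*}
&&{\rm div}\,V+(\lambda+2)f=0,\qquad -(\delta V)_T-\mu V+\nabla_\omega(P-2f)=F_T,\\
&&-\delta f+(2-\mu)f+2\,{\rm div}\,V+(\lambda-1)P=F\cdot\omega .
\end{eqnarray*}
We replace $\lambda,f,P$ by $-1-\lambda,\,-\gamma f,\,P^*$. The left-hand sides of the first two equations do not change.
The left-hand side of the third becomes
$-\gamma F\cdot\omega+2(1+\gamma)({\rm div}\,V+(\lambda+2)f)=-\gamma F\cdot\omega$. \hfill $\Box$\\

For fixed $\lambda$ and $F$, we consider the function
\[
\cG(H)=\int_{\Omega_H}U\cdot JF\,d\omega .
\]
After the transformation to $\Omega_*$, it is holomorphic in $H$ wherever $d(H,\lambda)\ne0$. Its first and second derivatives with respect to $H$ are denoted
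by $\cG'[h]$ and $\cG''[h,h']$. Let $\kappa=n\cdot\partial_z\Theta$ on $\partial\Omega$, and let $j(\theta,z)=|\partial_\theta\Theta\times\partial_z\Theta|$.
Both functions are bounded above and below by positive constants, and $\kappa\,dl=j(\theta,H(\theta))\,d\theta$ on $\partial\Omega$.

\begin{Le}\label{var}
For $h\in C^6(\partial\Omega_*)$, let $\dot\bU_h$ be the solution of the problem
\begin{equation}\label{dot}
\cL(\lambda)\dot\bU_h=0\ \mbox{ in }\Omega,\qquad \dot U_h=-\kappa h\,e\ \mbox{ on }\partial\Omega .
\end{equation}
Then
\begin{equation}\label{G1}
\cG'[h]=\int_{\partial\Omega}\kappa h\ e\cdot Je\,dl .
\end{equation}
If $h'\in C^6(\partial\Omega_*)$ and $W'\in W^1(\Omega)$ is any vector function with the boundary values $\kappa h'Je$, then
\begin{equation}\label{G2}
\big|\cG''[h,h']-2B_\lambda\big(\dot\bU_h;(W',0)\big)\big|\le c\,\|U\|^2_{C^2(\overline\Omega)}\int_{\partial\Omega_*}|hh'|\,d\theta .
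\end{equation}
\end{Le}

P r o o f. Let first $h$ be real, and let $\bU_s$ be the solution in $\Omega_{H+sh}$. The mapping $s\to\bU_s\circ\Pi_{H+sh}$ is analytic with values in $X^3$.
Hence the derivative of $\bU_s$ at $s=0$, taken at a fixed point $\omega$, belongs to $W^3\times W^2$. We differentiate the equations and the identity
$U_s(\Theta(\theta,H+sh))=0$ and find that this derivative solves (\ref{dot}).

Since $U=0$ on $\partial\Omega$, we have $\cG'[h]=\int_\Omega\dot U_h\cdot JF\,d\omega$. By (\ref{green}) and Lemma \ref{sym},
\[
0=B_\lambda(\dot\bU_h;\bU^*)=B_{-1-\lambda}(\bU^*;\dot\bU_h)=\int_\Omega JF\cdot\dot U_h\,d\omega-\int_{\partial\Omega}(Je-P^*n)\cdot\kappa he\,dl .
\]
This proves (\ref{G1}), because $e\cdot n=0$. Let $\partial_1,\partial_2,\partial_3$ denote the Cartesian components of $\nabla_\omega$.
Since $\partial_iU=n_ie$ on $\partial\Omega$, formula (\ref{G1}) can be written as
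\[
\cG'[h']=\int_{\partial\Omega_*}h'(\theta)\,S(\theta,H(\theta))\,d\theta,\qquad S=j\,\Big(\sum_i\partial_iU\cdot J\partial_iU\Big)\circ\Theta .
\]
Differentiation in the direction $h$ yields
\[
\cG''[h,h']=\int_{\partial\Omega_*}hh'\,\partial_zS\,d\theta+2\int_{\partial\Omega}\kappa h'\,\partial_n\dot U_h\cdot Je\,dl .
\]
By linearity, these formulas hold for complex $h,h'$ as well. As $Je\cdot n=0$, the last integral equals $B_\lambda(\dot\bU_h;(W',0))$ by (\ref{green}).
\hfill $\Box$

\subsection{Lower bounds for the variations}

We call $\lambda\in{\cal A}_N$ {\em nonresonant} if both numbers $\lambda(\lambda\pm1)$ have distance at least $N^{-24}$ from the Dirichlet spectrum
of $-\delta$ in $\Omega$.

\begin{Le}\label{shear}
If $\lambda$ is nonresonant, then $\|\bU\|\le c\,N^{55}\big(\max|e|+N\|F\|_{C^1}\big)$.
\end{Le}

P r o o f. The inverses of the Dirichlet operators $-\delta-\lambda(\lambda\pm1)$ have norms $O(N^{26})$, both from $L_2$ into $W^2$ and from $W^{-1}$ into $W^1$.
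The vorticity $\Xi=D_\lambda\times U$ satisfies
\[
-\delta\Xi-\lambda(\lambda-1)\,\Xi=D_{\lambda-2}\times F\ \mbox{ in }\Omega,\qquad \Xi=n\times e\ \mbox{ on }\partial\Omega .
\]
We multiply this equation by the solution $\psi$ of the problem $-\delta\psi-\lambda(\lambda-1)\psi=\overline\Xi$, $\psi|_{\partial\Omega}=0$, and integrate by parts.
This gives $\|\Xi\|_{L_2}\le cN^{26}(\max|e|+N\|F\|_{C^1})$. Since $r^\lambda U$ is solenoidal,
\[
-\delta U-\lambda(\lambda+1)U=D_{\lambda-1}\times\Xi ,
\]
and hence $\|U\|_{W^1}\le cN^{27}\|\Xi\|_{L_2}$. Finally, $\|D_{\lambda-1}P\|_{W^{-1}}\le c\,(N^2\|U\|_{W^1}+\|F\|_{L_2})$. The radial and tangential parts of
$D_{\lambda-1}P$ are $(\lambda-1)P$ and $\nabla_\omega P$. It remains to apply Ne\v{c}as' inequality
$\|P\|_{L_2}\le c\,(\|P\|_{W^{-1}}+\|\nabla_\omega P\|_{W^{-1}})$. \hfill $\Box$

\begin{Le}\label{main}
Let $N$ be large and $2^m=N^{125}$. Suppose that $\lambda$ is nonresonant and $\|\bU\|\ge N^{57}\|F\|_{C^2}$. Then
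\[
\max_i\big|\cG'[\phi_{m,i}]\big|+\max_{i,i'}\big|\cG''[\phi_{m,i},\phi_{m,i'}]\big|\ge c\,N^{-237}\,\|\bU\|^2
\]
with a positive constant $c$.
\end{Le}

P r o o f. Both sides are quadratic in $F$, so we may assume that $\|\bU\|=1$. Let $\ell=2^{-m}=N^{-125}$. By (\ref{C2}) and Lemma \ref{shear},
\[
\|U\|_{C^2(\overline\Omega)}\le cN^6,\qquad E:=\max|e|\ge N^{-56}.
\]
Let the maximum be attained at $\omega_0=\Theta(\theta_0,H(\theta_0))$. Values at this point get the index 0, and $t_0$ is the unit tangent to $\partial\Omega$ in the
direction of increasing $\theta$. Then $e_0=\alpha t_0+\beta\omega_0$, where $|\alpha|^2+|\beta|^2=E^2$. We put
\[
q_1=\alpha^2-\gamma\beta^2,\qquad q_2=2\alpha^2-\gamma\beta^2 .
\]
Since $\alpha^2=q_2-q_1$ and $\gamma\beta^2=q_2-2q_1$, we have
\begin{equation}\label{q12}
|q_1|+|q_2|\ge E^2/5 .
\end{equation}
We show that the first variation detects $q_1$ and the second detects $q_2$.

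Let $L\ge3$ be a number which will be fixed independently of $N$. The constants $c$ and those in $O(\cdot)$ do not depend on $L$. By $o(1)$ we denote quantities which,
for fixed $L$, tend to zero as $N\to\infty$, uniformly in $H,\lambda,F$. Let $k=1+{\rm rank}\,T'\le cN^4$, with $T'$ from (\ref{rank}).
Among the $\phi_{m,i}$ we select $k$ functions
\[
\phi_a(\theta)=\phi\big((\theta-\theta_0-b_a)/\ell\big),\qquad a=1,\ldots,k,
\]
such that $|b_a-b_{a'}|\ge5L\ell$ for $a\ne a'$ and $|b_a|+3L\ell\le D$, where $D=ckL\ell\le cLN^{-121}$.

1) {\em The first variation.} For $|\theta-\theta_0|\le D$ we have $|e-e_0|\le cN^6D=o(1)\,E$. Hence (\ref{G1}) implies
\begin{equation}\label{first}
\cG'[\phi_1]=\ell\,j_0\,\big(q_1+o(1)\,E^2\big).
\end{equation}

2) {\em Freezing of the coefficients.} Near $\omega_0$ we use coordinates $y=(y_1,y_2)$ in which $\Omega$ is given by $y_2>0$. The point with coordinates $y$
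is the radial projection onto $S^2$ of
\[
\Theta\big(\theta_0+y_1,H(\theta_0+y_1)\big)-\varkappa\,y_2\,n_0,
\]
where $\varkappa$ is the value of $dl/d\theta$ at $\theta_0$. This chart and its inverse are uniformly bounded in $C^2$. The derivatives of the chart at $y=0$ are $\varkappa t_0$ and
$-\varkappa n_0$. Therefore, the principal part of $B_\lambda$ with coefficients frozen at $\omega_0$ is
\[
B^0\big((W,Q);(Z,R)\big)=\int_{y_2>0}\big(\nabla_yW:\nabla_yZ-\varkappa\,Q\,{\rm div}_yZ-\varkappa\,R\,{\rm div}_yW\big)\,dy,
\]
where ${\rm div}_yW=\partial_{y_1}(W\cdot t_0)-\partial_{y_2}(W\cdot n_0)$. Suppose that $\bW$ is supported in the half-disk $|y|\le D$, and that $\bZ$ either has the
same property or belongs to $X^0$. By Friedrichs' inequality, the $L_2$-norms of $W$ and $Z$ over the half-disk are at most $cD\|\bW\|$ and $cD\|\bZ\|$. Hence
\begin{equation}\label{freeze}
\big|B_\lambda(\bW;\bZ)-B^0(\bW;\bZ)\big|\le c\,ND\,\|\bW\|\,\|\bZ\|=o(1)\,\|\bW\|\,\|\bZ\| .
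\end{equation}

3) {\em The model solution.} Let $v$ be the Poisson integral of $\phi$ in the half-plane $y_2>0$, and let
\[
w=\kappa_0\Big(\alpha\,(v+y_2\partial_{y_2}v)\,t_0+\alpha\,y_2\,\partial_{y_1}v\ n_0+\beta\,v\,\omega_0\Big),\qquad
q=-2\kappa_0\,\varkappa^{-1}\alpha\,\partial_{y_1}v .
\]
The pair $(w,q)$ solves the homogeneous equations belonging to $B^0$. These are the plane Stokes system for the components along $t_0$ and $-n_0$, with the
pressure $\varkappa q$, and the Laplace equation for the component along $\omega_0$. For $y_2=0$ we have
\begin{equation}\label{model}
w=\kappa_0\,\phi\,e_0,\qquad \partial_{y_2}w\cdot t_0=2\kappa_0\alpha\,\partial_{y_2}v,\qquad \partial_{y_2}w\cdot\omega_0=\kappa_0\beta\,\partial_{y_2}v .
\end{equation}
The derivatives of order $i$ of $w$ and $q$ are $O(E|y|^{-1-i})$ and $O(E|y|^{-2-i})$ at infinity.

Let $\chi_0$ be a smooth function such that $\chi_0(s)=1$ for $s\le1$ and $\chi_0(s)=0$ for $s\ge2$. The pair $\chi_0(|y|/L)\,(w,q)$ satisfies the momentum equations up to an
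error $O(EL^{-3})$ and the divergence equation up to an error $O(EL^{-2})$. Both errors vanish for $|y|>2L$.
For a unit vector ${\bf c}=(c_1,\ldots,c_k)\in{\mathbb C}^k$ we define
\[
h=\sum_ac_a\phi_a,\qquad \bW^0=\sum_ac_a\,\chi_0(|y^a|/L)\,\big(w(y^a),\,\ell^{-1}q(y^a)\big),\qquad y^a=\frac{y-(b_a,0)}{\ell}\,.
\]
The terms of the last sum are supported in disjoint half-disks of radius $2L\ell$. The form $B^0$ is invariant under the scaling used here.
Applying Friedrichs' inequality in each half-disk and Cauchy's inequality to the sum, we get
\begin{equation}\label{res0}
\|\bW^0\|\le cE,\qquad |B^0(\bW^0;\bZ)|\le c\,L^{-1}E\,\|\bZ\|\quad\mbox{for all }\bZ\in X^0 .
\end{equation}

4) {\em Comparison with $\dot\bU_h$.} We regard $h,\kappa,e$ and $Je$ as functions of $y_1$ and set
\[
\bW=\bW^0+\big(h\,\chi_0(y_2/\ell)\,(\kappa e-\kappa_0e_0),\ 0\big),\qquad W'=\bar h\,\chi_0(y_2/\ell)\,\kappa\,Je .
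\]
Then $W=\kappa he$ and $W'=\kappa\bar hJe$ on $\partial\Omega$. The $W^1$-norm of $h\chi_0(y_2/\ell)$ is bounded, and its $L_2$-norm is $O(\ell)$. The derivatives of $\kappa e$ and
$\kappa Je$ are $O(N^6)$. Consequently,
\begin{equation}\label{near}
\|\bW-\bW^0\|+\big\|W'-\bar h\,\chi_0(y_2/\ell)\,\kappa_0J_0e_0\big\|_{W^1}\le cN^6D=o(1)\,E .
\end{equation}
By (\ref{freeze}), (\ref{res0}) and (\ref{near}),
\[
\|\cL(\lambda)\bW\|_{Y^0}\le\big(cL^{-1}+o(1)\big)E .
\]
The pair $\bZ=\dot\bU_h+\bW$ belongs to $X^0$, depends linearly on ${\bf c}$, and satisfies $\cL(\lambda)\bZ=\cL(\lambda)\bW$.
Since $k>{\rm rank}\,T'$, we can choose the unit vector ${\bf c}$ such that $T'\bZ=0$. Then (\ref{rank}) gives
\[
\|\bZ\|\le\big(cL^{-1}+o(1)\big)E,
\]
however large the norm of $\cL(\lambda)^{-1}$ may be. Since $\|W'\|_{W^1}+N^2\|W'\|_{L_2}\le cE$, it follows that
\[
\big|B_\lambda\big(\bZ;(W',0)\big)\big|\le\big(cL^{-1}+o(1)\big)E^2 .
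\]

5) {\em The second variation.} We have $J_0e_0=\alpha t_0-\gamma\beta\omega_0$. Furthermore, $\chi_0(|y^a|/L)=1$ on the support of $\phi_a\,\chi_0(y_2/\ell)$.
Green's formula in the half-plane and (\ref{model}) yield
\[
B^0\big(\bW^0;(\bar h\,\chi_0(y_2/\ell)\,\kappa_0J_0e_0,\,0)\big)=\kappa_0^2\,I_\phi\,q_2\sum_a|c_a|^2=\kappa_0^2\,I_\phi\,q_2,
\]
where
\[
I_\phi=-\int\phi(y_1)\,\partial_{y_2}v(y_1,0)\,dy_1=\int_{y_2>0}|\nabla v|^2\,dy>0 .
\]
By (\ref{freeze}) and (\ref{near}), this number differs from $B_\lambda(\bW;(W',0))$ by $o(1)E^2$. For $h'=\bar h$, the right-hand side of (\ref{G2}) is at most
$cN^{12}\ell\le cN^{-1}E^2$. As $\dot\bU_h=\bZ-\bW$, we arrive at
\begin{equation}\label{second}
\big|\cG''[h,\bar h]+2\kappa_0^2\,I_\phi\,q_2\big|\le\big(cL^{-1}+o(1)\big)E^2 .
\end{equation}

We now fix a sufficiently large $L$. For large $N$, the relations (\ref{q12}), (\ref{first}) and (\ref{second}) show that $|\cG'[\phi_1]|\ge c\ell E^2$ or
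$|\cG''[h,\bar h]|\ge cE^2$ with $c>0$. In the second case, one of the numbers $|\cG''[\phi_a,\phi_{a'}]|$ is at least $cE^2/k\ge c\ell E^2$.
Since $\ell E^2\ge N^{-237}$, the lemma follows. \hfill $\Box$

\section{An estimate for the resolvent of the pencil}

We need two elementary facts on holomorphic functions. The constants in them are absolute.

\begin{Le}\label{fact}
Let $f$ be holomorphic for $|z|<8$. Suppose that $|f|\le e^Q$, where $Q\ge1$, and that $|f(z_0)|\ge e^{-Q}$ at a point $z_0$ with $|z_0|\le1$. Then $f$ has at most $cQ$ zeros
$z_j$ in the disk $|z|\le4$, and
\[
f(z)=e^{\psi(z)}\prod_j(z-z_j),\qquad\mbox{where }\ |\re\psi|+|\psi'|+|\psi''|\le cQ\ \mbox{ for }|z|\le2 .
\]
\end{Le}

P r o o f. The number of zeros is bounded by Jensen's formula. The modulus of $f/\prod(z-z_j)$ is at most $e^Q$ on the circle $|z|=6$, and thus inside it.
At $z_0$ it is at least $e^{-cQ}$. We apply Harnack's inequality to the nonnegative harmonic function $Q-\re\psi$ in the disk $|z|<4$, and then the interior
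estimates for its derivatives. \hfill $\Box$

\begin{Le}\label{logder}
Let $d$ and $g$ be holomorphic and bounded by $e^Q$ for $|z|<8$, where $Q\ge1$, and let $0<\varrho<1$. Then $G=g/d$ satisfies
\[
|G'(x)|+|G''(x)|\le c\,(Q/\varrho)^2\,\big(1+|G(x)|\big)
\]
for all $x\in[-1,1]$ such that $|d(x)|\ge e^{-Q}$, except for a set of measure at most $cQ\varrho$.
\end{Le}

P r o o f. We apply Lemma \ref{fact}, with $Q+2$ instead of $Q$, to each of the functions $f=d,\ g,\ g+2d$ whose modulus is at least $e^{-Q}$ somewhere on $[-1,1]$.
We remove the $\varrho$-neighborhoods of their zeros. At the remaining points, $|f'/f|\le cQ/\varrho$ and $|(f'/f)'|\le cQ/\varrho^2$.
Let $x$ be such a point with $|d(x)|\ge e^{-Q}$. One of the functions $g$, $g+2d$, say $f$, satisfies $|f(x)|\ge|d(x)|$. Hence the logarithmic derivative
of $f/d$ obeys the same two bounds at $x$. Since $f/d$ is $G$ or $G+2$, the assertion follows. \hfill $\Box$\\

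We apply Lemma \ref{fact} to the function $z\to d(H,Nz)$, using (\ref{carl}) and $d(H,-\frac12)=1$. This shows that there are at most $cN^6$ eigenvalues in the disk
$|\lambda|\le N$. Since $\log|z|$ is locally square integrable, it also gives
\begin{equation}\label{L2}
\big\|\log|d(H,\cdot)|\,\big\|_{L_2({\cal A}_N)}+\big\|\log^+\|\cL_H(\cdot)^{-1}\|\,\big\|_{L_2({\cal A}_N)}\le cN^7,
\end{equation}
where $c$ is independent of $H$.

\begin{Th}\label{t1}
Let $\Phi(\lambda)=\la^M$ in case {\em (A)} and $\Phi(\lambda)=\exp\big(M\log^2(2+|\lambda|)\big)$ in case {\em (B)}. There is a number $M$, depending only on $\sigma$ in case {\em (A)}
and absolute in case {\em (B)}, such that for almost every cone
\[
\|\cL(\lambda)^{-1}\|_{Y^l\to X^l}\le c\,\Phi(\lambda),\qquad l=0,1,
\]
for all complex $\lambda$ whose distance from the spectrum is at least $\la^{-8}$. The constant $c$ depends on the cone but not on $\lambda$.
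\end{Th}

P r o o f. Let $N$ be a large power of 2, $2^m=N^{125}$, $Q=N^{31}$ and $\varrho=N^{-341}$. By ${\cal H}_N$ we denote the set of all functions $\phi_{m,i}$ and
$\phi_{m,i}+\phi_{m,i'}$, $i\ne i'$. It has $O(N^{250})$ elements.

1) {\em Upper bounds for the variations.} Let $\lambda\in{\cal A}_N$, $F\in{\cal F}_N$ and $h\in{\cal H}_N$ be fixed. For every $H$ of the form (\ref{random}), consider $d$ and $d\,\cG$
at the point $H+za_mh$ as functions of $z$. By (\ref{carl}), they are bounded by $e^Q$ for $|z|<8$. Unless $d$ vanishes identically on this line, the singularities of
$d\,\cG$ are thus removable, and Lemma \ref{logder} applies.

If $h=\phi_{m,i}$, we use it on the lines $\xi_{m,i}=x$. If $h=\phi_{m,i}+\phi_{m,i'}$, we use it on the lines $(\xi_{m,i},\xi_{m,i'})=(x+s,x-s)$ with $|s|\le1$.
In both cases the other coordinates are fixed. By Fubini's theorem, the probability that $|d(H,\lambda)|\ge e^{-Q}$ and that the inequality
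\begin{equation}\label{upper}
|\cG'[h]|+|\cG''[h,h]|\le c\,a_m^{-2}N^{744}\,(1+|\cG|)
\end{equation}
fails is at most $cQ\varrho=cN^{-310}$. The probability that this happens for some $F\in{\cal F}_N$ and $h\in{\cal H}_N$ is at most $cN^{-50}$.

2) {\em The exceptional set.} For given $H$, let ${\cal E}_N$ be the set of all $\lambda\in{\cal A}_N$ with one of the following properties:
\begin{itemize}
\item[(i)] $|d(H,\lambda)|<e^{-Q}$,
\item[(ii)] $\lambda$ is resonant,
\item[(iii)] $|d(H,\lambda)|\ge e^{-Q}$, and (\ref{upper}) fails for some $F\in{\cal F}_N$, $h\in{\cal H}_N$.
\end{itemize}
By (\ref{L2}), the set (i) has area at most $cN^{14}Q^{-2}=cN^{-48}$. There are $O(N^2)$ Dirichlet eigenvalues of $-\delta$ below $3N^2$, and each of them contributes an
area $O(N^{-50})$ to (ii). By step 1, the expected area of (iii) is $O(N^{-48})$. Markov's inequality and the Borel--Cantelli lemma now show that, almost surely,
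\begin{equation}\label{area}
|{\cal E}_N|\le N^{-46}\quad\mbox{for all sufficiently large powers $N$ of 2.}
\end{equation}
We fix $H$ with this property.

3) {\em The estimate outside ${\cal E}_N$.} Let $\lambda\in{\cal A}_N\setminus{\cal E}_N$, $F\in{\cal F}_N$ and $\bU=\cL(\lambda)^{-1}(F,0)$. Obviously, $|\cG|\le c\|\bU\|$.
By polarization, the bound (\ref{upper}) extends to $\cG''[\phi_{m,i},\phi_{m,i'}]$. If $\|\bU\|\ge N^{78}$, then Lemma \ref{main} applies, and we obtain
\[
N^{-237}\,\|\bU\|^2\le c\,a_m^{-2}N^{744}\,\|\bU\| .
\]
Thus $\|\bU\|\le c\,a_m^{-2}N^{981}$ in any case. Lemma \ref{reduce} yields
\[
\|\cL(\lambda)^{-1}\|\le\Lambda_N:=c\,a_m^{-2}N^{990}\quad\mbox{for }\lambda\in{\cal A}_N\setminus{\cal E}_N .
\]

4) {\em Removal of the exceptional set.} Let $|\lambda|$ be large, and let the distance of $\lambda$ from the spectrum be at least $\la^{-8}$. We choose $N$ such that
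$N/3\le|\lambda|\le2N/3$. The closed disk with center $\lambda$ and radius $N^{-8}$ lies in ${\cal A}_N$ and contains no eigenvalues. Hence
$\log\|\cL(\cdot)^{-1}\|$ is subharmonic there. The mean value inequality, together with (\ref{L2}) and (\ref{area}), gives
\[
\log\|\cL(\lambda)^{-1}\|\le\log\Lambda_N+c\,N^{16}\,|{\cal E}_N|^{1/2}\,N^7\le\log\Lambda_N+c .
\]
Here $a_m^{-2}=\varepsilon^{-2}N^{250\sigma}$ in case (A) and $a_m^{-2}\le\varepsilon^{-2}\exp(c\log^2N)$ in case (B). By (\ref{boot}), the passage from $l=0$ to $l=1$ costs
a factor $cN^2$. For bounded $\lambda$, the estimate holds by compactness. \hfill $\Box$

\begin{Co}\label{lines}
Suppose that the cone satisfies the estimate of Theorem {\em \ref{t1}}. Then for almost every $\tau\in(0,1)$, the lines $\re\lambda=\tau+k$, $k=-1,0,1,\ldots$, contain no eigenvalues,
and on these lines
\begin{equation}\label{online}
\|\cL(\lambda)^{-1}\|_{Y^1\to X^1}\le c\,\Phi(\lambda)
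\end{equation}
with a constant $c$ independent of $k$ and $\lambda$.
\end{Co}

P r o o f. Outside $\Sigma$ we use (\ref{sector}). If $\lambda\in\Sigma$ lies on the $k$th line, $k\ge1$, then $k\le|\lambda|\le ck$. There are $O(k^6)$ eigenvalues with
$|\lambda_j|\le ck+1$. The set of all $\tau$ such that $|\re\lambda_j-\tau-k|<k^{-8}$ for one of them has measure $O(k^{-2})$. Almost every $\tau$ belongs to only
finitely many of these sets, so Theorem \ref{t1} gives (\ref{online}) for large $k$. If we exclude countably many further values of $\tau$, the remaining lines are free
of eigenvalues, and their intersections with $\overline\Sigma$ are compact. \hfill $\Box$

\section{Convergence of the expansion for the stationary problem}

From now on, $K$ and $\tau$ are as in Corollary \ref{lines}, and the constants may depend on them. Let ${\cal V}$ be the space of all pairs
$\bu=(u,p)\in W^1(K_1)\times L_2(K_1)$ such that $u=0$ on the lateral boundary. We write
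\[
\bu[r]=\big(u(r\,\cdot),\ r\,p(r\,\cdot)\big)
\]
for the restriction to the sphere of radius $r$, regarded as a pair of functions on $\Omega$. Then $\int_0^1\|\bu[r]\|^2\,dr\le c\,\|\bu\|_{\cal V}^2$.
A {\em singular solution} with exponent $\lambda_j$ is a solution of the homogeneous stationary problem in $K$ such that $\bu[r]$ is $r^{\lambda_j}$ times a polynomial in
$\log r$ with coefficients in $X^1$. These coefficients are eigenvectors and generalized eigenvectors of the pencil.

\begin{Th}\label{t2}
For almost every cone and almost every $\tau\in(0,1)$, the following holds in both cases {\em (A)} and {\em (B)}. Let $\bu\in{\cal V}$ be a stationary solution of {\em (\ref{stokes})}.
Then there are finite sums $\bu_k$, $k=0,1,\ldots$, of singular solutions with exponents in the strips $\tau+k-1<\re\lambda<\tau+k$ such that
\begin{equation}\label{taylor}
\Big\|\bu[r]-\sum_{i=0}^k\bu_i[r]\Big\|_{X^1}\le c\,\Big(\frac r\rho\Big)^{k+\tau}\,\|\bu\|_{\cal V}\qquad\mbox{for }0<r\le\rho<1 .
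\end{equation}
The constant $c$ depends on $\rho$ but not on $\bu$, $k$ and $r$. In particular, the series $\sum\bu_k[r]$ converges absolutely in $X^1$ to $\bu[r]$ for every $r<1$.
The series for the velocity converges uniformly on every set $K\cap\{r\le\rho\}$, $\rho<1$.
\end{Th}

P r o o f. Let $\rho<\rho_1<1$. We take a smooth function $\chi(r)$ which equals 1 for $r\le\rho_1$ and vanishes near $r=1$ and for $r>1$. The pair $\chi\bu$ solves the Stokes
system in $K$ with the right-hand sides
\[
f=-2\chi'\,\partial_ru-(\Delta\chi)\,u+p\,\nabla\chi,\qquad g=-u\cdot\nabla\chi,
\]
which vanish outside the layer $\rho_1\le r<1$. We introduce the Mellin transforms
\[
\hat\bu(\lambda)=\int_0^1r^{-\lambda-1}\chi(r)\,\bu[r]\,dr,\qquad
\hat{\bf f}(\lambda)=\int_0^1r^{-\lambda-1}\big(r^2f(r\,\cdot),\ r\,g(r\,\cdot)\big)\,dr .
\]
The first is holomorphic for $\re\lambda<-\frac12$, the second is entire, and
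\begin{equation}\label{data}
\begin{array}{ll}
\|\hat\bu(\lambda)\|\le c\,\|\bu\|_{\cal V} & \mbox{for }\re\lambda\le-1,\\[1ex]
\|\hat{\bf f}(\lambda)\|_{Y^1}\le c\,\rho_1^{-\re\lambda}\,\|\bu\|_{\cal V}\quad & \mbox{for }\re\lambda\ge-1 .
\end{array}
\end{equation}
For $\re\lambda<-\frac12$ we have $\cL(\lambda)\hat\bu(\lambda)=\hat{\bf f}(\lambda)$. This equation continues $\hat\bu$ meromorphically to the whole plane. The poles are eigenvalues with
positive real part, and they lie in $\Sigma$. We define
\begin{equation}\label{uk}
\bu_k[r]=-\sum_{\tau+k-1<\re\lambda<\tau+k}{\rm Res}\ r^\lambda\,\hat\bu(\lambda).
\end{equation}
These residues are singular solutions. They do not depend on $\chi$, since a change of $\chi$ adds an entire function to $\hat\bu$.

By (\ref{sector}) and (\ref{data}),
\begin{equation}\label{outside}
\|\hat\bu(\lambda)\|_{X^1}\le c\,\la^2\,\rho_1^{-\re\lambda}\,\|\bu\|_{\cal V}\qquad\mbox{for }\re\lambda\ge-1,\ \lambda\notin\Sigma .
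\end{equation}
We write the Mellin inversion formula on the line $\re\lambda=-1$ and test it with $\psi\in C_0^\infty(0,\rho_1)$. In the half-plane $\re\lambda\ge-1$, the function
$\rho_1^{-\lambda}\int\psi(r)\,r^\lambda\,dr$ decays faster than every power of $|\lambda|$. Hence the line can be deformed into $\partial\Sigma$, and we obtain
\begin{equation}\label{inv}
\bu[r]=\frac1{2\pi i}\int_{\partial\Sigma}r^\lambda\,\hat\bu(\lambda)\,d\lambda
\end{equation}
for $r<\rho_1$. All contours are oriented upwards. Let $\Sigma_k=\{\lambda\in\Sigma:\ \re\lambda>\tau+k\}$. The residue theorem gives
\begin{equation}\label{rem}
\bu[r]-\sum_{i=0}^k\bu_i[r]=\frac1{2\pi i}\int_{\partial\Sigma_k}r^\lambda\,\hat\bu(\lambda)\,d\lambda .
\end{equation}
On the vertical part of $\partial\Sigma_k$ we use (\ref{online}) and (\ref{data}), and on the two rays we use (\ref{outside}). For $r\le\rho$, the $X^1$-norm of (\ref{rem}) is then at most
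\[
c\,\Big(\frac r\rho\Big)^{k+\tau}\,\|\bu\|_{\cal V}\int_{\partial\Sigma_k}\big(\Phi(\lambda)+\la^2\big)\,\Big(\frac\rho{\rho_1}\Big)^{\re\lambda}\,|d\lambda| .
\]
The last integral is bounded uniformly in $k$, because $\la\le c\,(2+\re\lambda)$ in $\overline\Sigma$ and $\Phi$ grows more slowly than any exponential. This proves (\ref{taylor}).
The remaining assertions follow, since $\rho<1$ is arbitrary and $W^2(\Omega)\subset C(\overline\Omega)$. \hfill $\Box$

\begin{Rem}
{\em 1) By (\ref{taylor}), the series $\sum\bu_k$ is the usual asymptotic series of $\bu$. After a dilation, Theorem \ref{t2} shows that it converges in every ball about the vertex
to which the solution can be continued. If $\bu_0=\cdots=\bu_k=0$, then (\ref{taylor}) is a Schwarz lemma whose constant does not depend on the order of vanishing.

2) The theorem extends to the equation $-\Delta u+\nabla p=\sum_{l\ge0}r^lf_l(\omega)$ with $\sum\|f_l\|_{L_2(\Omega)}<\infty$, and thus locally to real analytic forces.
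Indeed, the first component of $\hat{\bf f}$ then contains the additional term
\[
\sum_lf_l\ \frac1{\lambda-l-2}\int_0^1r^{l+2-\lambda}\,\chi'(r)\,dr ,
\]
which is $O(\rho_1^{-\re\lambda})$ outside $\Sigma$ and on the lines $\re\lambda=\tau+k$. The sums (\ref{uk}) now include the residues at the integers, and $\sum\|f_l\|_{L_2(\Omega)}$
has to be added to $\|\bu\|_{\cal V}$ in (\ref{taylor}).}
\end{Rem}

\section{The time-dependent problem}

Let $\bu$ be a solution of (\ref{stokes}) on an open time interval which is infinitely differentiable in $t$ with values in ${\cal V}$. We define $\hat\bu$ and $\hat{\bf f}$ as in
Section 4 and put $\iota(U,P)=(U,0)$. Now the Mellin transform satisfies
\begin{equation}\label{rec}
\cL(\lambda)\,\hat\bu(\lambda,t)=\hat{\bf f}(\lambda,t)-\partial_t\,\iota\,\hat\bu(\lambda-2,t).
\end{equation}
This recurrence continues $\hat\bu$ meromorphically to the whole plane. The poles are among the points $\lambda_j+2\mu$, where $\re\lambda_j>0$ and $\mu=0,1,\ldots$, and they
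lie in $\Sigma$. We define $\bu_k$ by (\ref{uk}) again. Then $\bu_k[r]$ is a finite sum of terms
\[
r^{\lambda_j+2\mu}\,(\log r)^l\ \bU_{j,\mu,l}(\omega,t),
\]
with the same exponents as in \cite{KR18}. For $b>0$, let ${\cal B}_b$ be the Borel transformation of order $b$. It acts linearly on such sums by the rule
\[
{\cal B}_b\big(r^\lambda(\log r)^l\big)=\partial_\lambda^l\,\frac{r^\lambda}{\Gamma(b(\lambda+2))}\,.
\]
We fix a time $t$, omit it from the notation, and set $m_\nu=\|\partial_t^\nu\bu(t)\|_{\cal V}$.

\begin{Th}\label{t3}
For almost every cone and almost every $\tau\in(0,1)$, the following assertions hold.

{\em 1)} If $\bu$ is a polynomial in $t$, then $\bu[r]=\sum\bu_k[r]$ for all $r<1$, with absolute convergence in $X^1$. This is true in both cases {\em (A)} and {\em (B)}.

{\em 2)} In case {\em (A)} there is a number $M'$, depending only on $\sigma$, with the following property. Suppose that
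\begin{equation}\label{gevrey}
m_\nu\le A^{\nu+1}\,(2\nu)!\quad\mbox{for }\nu=0,1,\ldots,
\end{equation}
and let $b>M'$. Then there are positive constants $c$ and $r_0$ such that
\begin{equation}\label{gev}
\Big\|\bu[r]-\sum_{i=0}^k\bu_i[r]\Big\|_{X^1}\le c^{k+1}\,(k!)^{M'}\,r^{k+\tau}\quad\mbox{for }r\le r_0,\ k\ge0 .
\end{equation}
The series ${\bf b}[r]=\sum_k{\cal B}_b\bu_k[r]$ converges absolutely in $X^1$ for all $r>0$, and
\begin{equation}\label{borel}
\bu[r]=\int_0^\infty e^{-s}\,s^{2b-1}\ {\bf b}[s^br]\,ds\quad\mbox{for }r\le r_0 .
\end{equation}
\end{Th}

P r o o f. Let $x=\re\lambda\ge-1$, and let $\nu_0$ be the least positive integer such that $x-2\nu_0\le-1$. Then $2\nu_0\le x+3$. We write $R_\nu=\cL(\lambda-2\nu)^{-1}$.
Iteration of (\ref{rec}) gives
\begin{eqnarray}\label{chain}
\hat\bu(\lambda)&=&\sum_{\nu=0}^{\nu_0-1}R_0\,\iota R_1\cdots\iota R_\nu\,(-\partial_t)^\nu\,\hat{\bf f}(\lambda-2\nu)\nonumber\\
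&&+\ R_0\,\iota R_1\cdots\iota R_{\nu_0-1}\,\iota\,(-\partial_t)^{\nu_0}\,\hat\bu(\lambda-2\nu_0).
\end{eqnarray}
The estimates (\ref{data}) hold for the $\nu$th time derivatives with $m_\nu$ instead of $\|\bu\|_{\cal V}$.

Suppose first that $\lambda\notin\Sigma$. Then the points $\lambda-2\nu$, $\nu<\nu_0$, also lie outside $\Sigma$, and $\langle\lambda-2\nu\rangle\ge1+|\im\lambda|\ge(x+3)/2$.
By (\ref{sector}), each of the operators $R_1,R_2,\ldots$ in (\ref{chain}) gains a factor $c\,(x+3)^{-2}$ in the $L_2$-norm of the velocity. Hence
\begin{equation}\label{out2}
\|\hat\bu(\lambda)\|_{X^1}\le c\,\la^2\,\rho_1^{-x}\sum_{\nu=0}^{\nu_0}\Big(\frac c{x+3}\Big)^{2\nu}m_\nu\qquad\mbox{for }\lambda\notin\Sigma .
\end{equation}
Now let $\lambda$ lie on the vertical part of $\partial\Sigma_k$. Then all points $\lambda-2\nu$, $\nu<\nu_0$, lie on the lines of Corollary \ref{lines}, and their moduli are at most $c\,(k+1)$.
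Hence
\begin{equation}\label{in2}
\|\hat\bu(\lambda)\|_{X^1}\le c\,\rho_1^{-k}\sum_{\nu\le k/2+2}\Big(c\,\Phi\big(c(k+1)\big)\Big)^{\nu+1}m_\nu .
\end{equation}

1) If $\bu$ is a polynomial in $t$, the sums in (\ref{out2}) and (\ref{in2}) have a bounded number of nonzero terms. Every fixed power of $\Phi$ grows more slowly than
any exponential. Therefore, the proof of Theorem \ref{t2} applies without change.

2) We take $\rho_1=\frac12$. Since $(2\nu)!\le(x+3)^{2\nu}$ for $\nu\le\nu_0$, the estimates (\ref{gevrey}) and (\ref{out2}) imply
\begin{equation}\label{out3}
\|\hat\bu(\lambda)\|_{X^1}\le\la^2\,C^{x+2}\qquad\mbox{for }x\ge-1,\ \lambda\notin\Sigma,
\end{equation}
with a constant $C\ge2$. In case (A), the function $\Phi$ is a power. Thus (\ref{gevrey}) and (\ref{in2}) imply
\begin{equation}\label{in3}
\|\hat\bu(\lambda)\|_{X^1}\le c^{k+1}\,(k!)^{M'}\qquad\mbox{on the vertical part of }\partial\Sigma_k,
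\end{equation}
where $M'=1+M/2$. By (\ref{out3}), the formulas (\ref{inv}) and (\ref{rem}) are valid for $r<1/C$. Inserting (\ref{out3}) and (\ref{in3}) into (\ref{rem}), we obtain (\ref{gev}) for $r\le1/(2C)$.

In $\overline\Sigma$ we have $1\le x+2\le|\lambda+2|\le c\,(x+2)$. Hence Stirling's formula gives
\begin{equation}\label{stirling}
\big|\Gamma(b(\lambda+2))\big|\ge C_1^{-(x+2)}\ \Gamma(b(x+2))\qquad\mbox{for }\lambda\in\overline\Sigma .
\end{equation}
Consequently, the integral
\[
{\bf b}[r]=\frac1{2\pi i}\int_{\partial\Sigma}\frac{r^\lambda\,\hat\bu(\lambda)}{\Gamma(b(\lambda+2))}\,d\lambda
\]
converges for all $r>0$. By the residue theorem, ${\bf b}[r]-\sum_{i\le k}{\cal B}_b\bu_i[r]$ is the same integral taken over $\partial\Sigma_k$.
By (\ref{out3})--(\ref{stirling}), its norm is at most $c(r)^{k+1}(k!)^{M'-b}$. Since $b>M'$, the series $\sum{\cal B}_b\bu_k[r]$ converges absolutely to ${\bf b}[r]$.

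Finally, we insert the integral for ${\bf b}$ into the right-hand side of (\ref{borel}). The integral of the norm of the integrand, over $s$ and $\lambda$, is
\[
\frac1{2\pi}\int_{\partial\Sigma}r^x\,\|\hat\bu(\lambda)\|_{X^1}\,\frac{\Gamma(b(x+2))}{|\Gamma(b(\lambda+2))|}\,|d\lambda|
\le\int_{\partial\Sigma}\la^2\,(CC_1)^{x+2}\,r^x\,|d\lambda| .
\]
It is finite for $r<1/(CC_1)$. For these $r$ we may integrate with respect to $s$ first. This cancels the factor $1/\Gamma(b(\lambda+2))$, and (\ref{inv}) yields (\ref{borel}).
\hfill $\Box$

\begin{Rem}
{\em 1) If $k$ is chosen proportional to $r^{-1/M'}$ with a small factor, then the right-hand side of (\ref{gev}) is $O(\exp(-c\,r^{-1/M'}))$ with $c>0$. Thus finitely many terms of the
expansion describe the flow with an exponentially small error.

2) Condition (\ref{gevrey}) holds at every time $t>0$ for the solution of the unforced initial-boundary value problem in $K$ with solenoidal initial velocity in $L_2(K)$.
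Indeed, the spectral theorem for the Stokes operator gives $\|\partial_t^\nu u(t)\|_{W^1(K)}\le c^{\nu+1}\nu!$. The pressure, normalized to have mean value zero in $K_1$, satisfies a bound
of the same form in $L_2(K_1)$ by Ne\v{c}as' inequality. The condition also holds for $e^{st}\,\bu(x)$ with arbitrary complex $s$. Hence Theorem \ref{t3} covers the local solutions of the
homogeneous parameter-depending problem studied in \cite{KR16,KR18} as well.}
\end{Rem}

\end{document}
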